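\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\newtheorem*{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Rbar}{\overline{\mathbb{R}^d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sch}{\mathcal{S}}
\newcommand{\Rad}{\mathcal{R}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\WF}{\operatorname{WF}_{\mathrm{sc}}}

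\title[Forward scattering at every decay rate]{Forward scattering at every decay rate:\\ sharp index sets and the Coulomb threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lohr, Oltman, Sussman and Zou proved that a plane wave scattered by a classical perturbation of the Euclidean Laplacian, with integer decay rate $L\geq2$, has polyhomogeneous amplitudes on a parabolic blowup of the forward direction. We extend this to every real $L\geq1$, including anisotropic $O(1/r)$ metrics, magnetic potentials and electric potentials, and we determine the logarithms. For $L>1$ only the first power of the logarithm occurs, and its coefficient is regular on the radial compactification. For $L=1$ all powers can occur, with a sharp bound at each order. The range $L\geq1$ is optimal. For $0<L<1$ the wake lives on the larger scale $x^{1/(1+L)}$, and we compute its limiting intensity.
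\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A perturbed plane wave is the stationary state produced when the wave $e^{ix}$ meets a decaying perturbation of the Helmholtz equation. Throughout,
\[
 z=(x,\by)\in\R\times\R^{n},\qquad n=d-1\geq1,\qquad r=|z|,\qquad y=|\by|,\qquad \hat z=z/r,
\]
and $\theta$ is the angle between $z$ and the forward direction $e=(1,\mathbf 0)$. The equation is $Pu=0$, where $P=\triangle-1+Q$, $\triangle\geq0$ is the Laplacian, and $Q$ is a second-order operator whose coefficients are classical symbols of size $r^{-L}$.

For integer $L\geq2$, Lohr--Oltman--Sussman--Zou \cite{LOSZ} proved that
\begin{equation}\label{eq:LOSZ}
 u=e^{ix}\Big(1+\frac{a}{r^{L-1}}\Big)+e^{ir}\frac{w}{r^{n/2}},
\end{equation}
with $a$ and $w$ polyhomogeneous on a compactification $X$ that resolves the parabolas $y^2=cx$. The index set of $w$ at the new face is shown to lie in $(\N\times\{0\})\cup(\Z^{\geq L-d}\times\N)$, and their construction allows one more logarithm at each successive order. This leaves two questions. Which logarithms really occur? For which decay rates is the picture correct? This paper answers both.

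\begin{theorem*}[Heuristic version]
The wake is parabolic if $L\geq1$, and in general only then. If $L>1$, the whole wave contains a single logarithm, multiplying an ordinary spherical wave. If $L=1$, the wake is as large as the incident wave. If $L<1$, the wake has width $x^{1/(1+L)}$ and its intensity is given by geometric optics.
\end{theorem*}

Theorems \ref{thm:short}, \ref{thm:Coulomb} and \ref{thm:wake} are the precise statements.

\subsection{Discussion of the theorems}

Seen from far downstream, the perturbation acts as a thin screen in the plane $x=0$. The screen multiplies the wave at impact parameter $b\in\R^n$ by a function $\sigma(b)\approx e^{iW_0(b)}$, where $\nabla W_0$ is the classical deflection, of size $|b|^{-L}$. A ray is therefore displaced by about $x|b|^{-L}$ after travelling a distance $x$. This is comparable to $|b|$ when $|b|\approx x^{1/(1+L)}$, whereas diffraction acts on the scale $x^{1/2}$. The two scales cross at $L=1$.

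We make the screen exact modulo a Schwartz error in the equation. For $L>1$, the expansion of $\sigma$ has no logarithms. The only logarithms in $u$ then come from the Fourier transforms of the terms of $\sigma$ with degrees $-n,-n-1,\dots$, and these appear to the first power. This also explains why $a$ has no logarithms, a fact proved in \cite[App.~E]{LOSZ} by a combinatorial cancellation.

For $L<1$ we determine the limiting intensity but not a full expansion, since caustics are to be expected. We do not classify the wakes of the degenerate perturbations with $L<1$ and $W_0\equiv0$.

\subsection{Previous work}

\subsubsection{Physical-space asymptotics}
The closest work is \cite{LOSZ}, from which we take the space $X$, its coordinates and the form \eqref{eq:LOSZ}. Its Appendix B sketches an extension to the exact Coulomb potential $-\mathsf Z/r$ plus short-range terms, starting from the explicit Coulomb wave and with no bound on the logarithms. Parabolic coordinates were used for this problem earlier by Buslaev--Skriganov \cite{BS}. The splitting of the free Schr\"odinger evolution of a homogeneous function into a non-oscillating and an oscillating part, which is the model for \S\ref{sec:four}, appears in Cazenave--Weissler \cite{CW}.

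\subsubsection{The scattering matrix}
Melrose--Zworski \cite{MZ} described the Poisson operator by oscillatory integrals and proved that the S-matrix is a Fourier integral operator. Vasy \cite{Va98} treated long-range potentials and metrics, for which direction-dependent imaginary orders appear. The WKB waves of \S\ref{sec:one} are those of Isozaki--Kitada \cite{IK}. Yafaev \cite{Ya98,Ya03} used such waves to compute the diagonal singularity of the scattering amplitude, and Nakamura \cite{Na} described the S-matrix for all $0<L<1$. Our screen $\sigma$ plays the role of the symbol of the S-matrix, and \S\ref{sec:two} is a variant of these constructions. In particular, we claim no novelty for statements about the scattering amplitude alone. The new results concern the wave itself, uniformly across the wake.

\subsubsection{Optics}
The thin screen and the map $B\mapsto B+\nabla W_0(B)$ in Theorem \ref{thm:wake} are standard approximations in the theory of lenses \cite{SEF}.

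\section{Main theorems}

\subsection{The compactification}

Let $\Rbar$ be the radial compactification, and let $X$ be its parabolic blowup at the forward point \cite[\S2.1]{LOSZ}. The two spaces agree away from that point. The closure $X'\subset X$ of $\{x\geq y,\ x\geq1\}$ has the coordinates $(\rho,p)$, where
\begin{equation}\label{eq:coords}
 \rho=\frac{\sqrt{x+y^2}}{x},\qquad p=\frac{\by}{\sqrt{x+y^2}},\qquad h=1-|p|^2;
 \qquad\text{thus}\quad \frac1x=h\rho^2,\quad \frac{\by}{x}=\rho p.
\end{equation}
The front face is $\mathrm{ff}=\{\rho=0\}$. The rest of the boundary is $\mathrm{bf}$, given in $X'$ by $h=0$. A point approaches $\mathrm{bf}$ exactly when $r-x\to\infty$. We extend $\rho$ to a defining function of $\mathrm{ff}$ on all of $X$.

\subsection{Function spaces}

We write $S^m$ for symbols of order $m$, on a Euclidean space or on a cone, and $S^{m+}=\bigcap_{\varepsilon>0}S^{m+\varepsilon}$. Derivatives in parameters are required to obey the same bounds. All asymptotic statements concern large $r$.

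The space $\A^{\E,\F}(X)$ consists of the polyhomogeneous functions with index set $\E$ at $\mathrm{bf}$ and $\F$ at $\mathrm{ff}$ \cite{Me92}. An index $(\zeta,k)\in\F$ stands for a term $\rho^\zeta(\log\rho)^k$, and likewise at $\mathrm{bf}$. The remainder estimates are stable under vector fields tangent to the boundary. The space $\A^\E(\Rbar)$ is defined in the same way, using $1/r$. With $\N=\{0,1,\dots\}$, we use
\[
 \Lambda=\N+(L-1)\N\quad(L\geq1),\qquad \E_m=\{(j,k)\in\N^2:k\leq mj\}.
\]
Here $\Lambda$ is regarded as an index set without logarithms. The set $\E_0$ describes smoothness, and so does $\Lambda$ when $L$ is an integer. Each of these sets is closed under addition. By \eqref{eq:coords}, $\A^\Lambda(\Rbar)\subset\A^{\Lambda,\Lambda}(X)$.

\subsection{The operator and its plane wave}

Let $L>0$ be real, let $D=-i\partial$, and let
\[
 P=\triangle-1+Q,\qquad Q=\sum_{i,j}D_iG^{ij}D_j+\sum_j(A^jD_j+D_jA^j)+V.
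\]
We assume that $G^{ij}=G^{ji}$, $A^j$ and $V$ lie in $\langle r\rangle^{-L}C^\infty(\Rbar;\R)$, and that $\delta^{ij}+G^{ij}$ is positive definite. For integer $L\geq2$, this is the class in the main theorem of \cite{LOSZ}.

Put $q(z,\xi)=G\xi\cdot\xi+2A\cdot\xi+V$. Let $q_0$ be its leading part, homogeneous of degree $-L$ in $z$. If $L=1$, define
\[
 \gamma(\omega)=\tfrac12q_0(\omega,\omega)\quad(\omega\in\Sph^n),\qquad
 \gamma_+=\gamma(e),\qquad \gamma_-=\tfrac12q_0(-e,e),\qquad \Gamma=\gamma_++\gamma_-.
\]
If $L>1$, set all of these equal to zero. For $b\in\R^n\setminus0$, write $q_e(t,b)=q_0((t,b),e)$ and define
\begin{equation}\label{eq:W0}
 W_0(b)=\begin{cases}
 -\frac12\int_\R q_e(t,b)\dd t&(L>1),\\[2pt]
 \lim_{T\to\infty}\big(\Gamma\log T-\frac12\int_{-T}^Tq_e(t,b)\dd t\big)&(L=1),\\[2pt]
 -\frac12\int_\R\big(q_e(t,b)-q_e(t,0)\big)\dd t&(L<1).
 \end{cases}
\end{equation}
If $L\neq1$, then $W_0$ is homogeneous of degree $1-L$. If $L=1$, then $e^{iW_0}$ is homogeneous of degree $i\Gamma$.

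Let $U_-=e^{i(x+\psi_-)}$ be the WKB solution obtained by integrating from $x=-\infty$. It is constructed in Proposition \ref{prop:WKB}, away from the forward direction. Let $\WF$ be the scattering wavefront set \cite{Me94}, and let $\Rad_\pm=\{\xi=\pm\hat z\}$ be the outgoing and incoming radial sets. Fix $\chi_-\in C^\infty(\Rbar)$, equal to $1$ near the backward point at infinity and supported in $\{x<-1\}$.

\begin{definition*}
The \emph{perturbed plane wave} is the tempered solution $u$ of $Pu=0$ such that $\WF(u-\chi_-U_-)\cap\Rad_-=\varnothing$.
\end{definition*}

We show in \S\ref{sec:three} that $u$ exists and is unique, and that it is the wave of \cite{LOSZ} when $L\geq2$ is an integer.

\subsection{Theorem statements}

\begin{theorem}[Short range]\label{thm:short}
Let $L>1$. Then
\[
 u=e^{ix}\Big(1+\frac a{r^{L-1}}\Big)+e^{ir}\frac{w}{r^{n/2}},\qquad w=w_{\mathrm s}+w_0+w_1\log\rho,
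\]
where
\[
 a\in\rho^{1-L}\A^{\Lambda,\Lambda}(X),\qquad
 w_{\mathrm s}\in\rho^{L-d}\A^{\Lambda,\Lambda}(X),\qquad
 w_0,w_1\in\A^\Lambda(\Rbar),\qquad w_1=O(\rho^{L-d}).
\]
If $L$ is irrational, one can take $w_1=0$. If $L$ is an integer, then $w$ is smooth at $\mathrm{bf}$ and has the index set
\begin{equation}\label{eq:Fopt}
 \big(\Z^{\geq\min\{0,L-d\}}\times\{0\}\big)\cup\big(\Z^{\geq\max\{0,L-d\}}\times\{1\}\big)
\end{equation}
at $\mathrm{ff}$. For every $d\geq2$ and every integer $L\geq2$, no smaller index set works for all $P$.
\end{theorem}

\begin{theorem}[The Coulomb threshold]\label{thm:Coulomb}
Let $L=1$. Then
\[
 u=e^{ix}r^{i\gamma_-}a+e^{ir}\frac{w}{r^{n/2+i\gamma(\hat z)}},\qquad w=w_{\mathrm s}+w_0,
\]
where $|a|=1$ on $\mathrm{bf}$ and
\[
 a\in\rho^{i\Gamma}\A^{\E_0,\E_1}(X),\qquad
 w_{\mathrm s}\in\rho^{-n-i\Gamma}\A^{\E_2,\E_1}(X),\qquad
 w_0\in\A^{\E_2}(\Rbar).
\]
\begin{enumerate}[label=\textup{(\roman*)}]
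\item If $\gamma$ is constant and $\Gamma\neq0$, the three spaces $\A$ can be replaced by $C^\infty$. If $\gamma$ is constant and $\Gamma=0$, the same holds with $w=w_{\mathrm s}+w_0+w_1\log\rho$, where $w_1\in C^\infty(\Rbar)$.
\item If $\mathrm d\gamma(e)\neq0$ and $\Gamma\neq0$, the index sets of $w$ are attained. For every $j\in\N$, the terms $\rho^{j-n-i\Gamma}(\log\rho)^j$ at $\mathrm{ff}$ and $r^{-j}(\log r)^{2j}$ at $\mathrm{bf}$ have nonzero coefficients.
\end{enumerate}
\end{theorem}

In the next statement, $e^{-i\triangle/2}$ is the Fourier multiplier $e^{-i|\eta|^2/2}$ on $\R^n$, and $\hat\by=\by/\sqrt x$.

\begin{theorem}[Shape of the wake]\label{thm:wake}
The following hold as $x\to+\infty$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $1<L<d$, then, uniformly for bounded $\hat\by$,
\[
 u=e^{ix}\Big(1+ix^{-(L-1)/2}\big((e^{-i\triangle/2}W_0)(\hat\by)+o(1)\big)\Big).
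\]
\item If $L=1$, then, uniformly for bounded $\hat\by$,
\[
 u=e^{ix}x^{i(\gamma_--\gamma_+)/2}\Big((e^{-i\triangle/2}e^{iW_0})(\hat\by)+O(x^{-1/2}\log x)\Big).
\]
\item If $0<L<1$, then, for every $F\in C_{\mathrm c}^\infty(\R^n)$,
\[
 \int_{\R^n}F(Y)\,\big|u(x,x^{1/(1+L)}Y)\big|^2\dd Y\longrightarrow\int_{\R^n}F\big(B+\nabla W_0(B)\big)\dd B.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}[The range is sharp]\label{cor:range}
If $L\geq1$, then $|u|\to1$ uniformly as $r-x\to\infty$. If $L<1$ and $W_0\not\equiv0$, this is false. In that case $u$ has no decomposition like those in Theorems \ref{thm:short} and \ref{thm:Coulomb}, even if the two waves may be multiplied by arbitrary functions of modulus one.
\end{corollary}

\begin{example}
A potential equal to $-\mathsf Z/r$ plus a classical $O(r^{-2})$ term near infinity has $\gamma\equiv-\mathsf Z/2$ and $\Gamma=-\mathsf Z$. If $\mathsf Z\neq0$, its plane wave therefore has no logarithms apart from the imaginary powers. The potential $V=\langle r\rangle^{-1}+y_1\langle r\rangle^{-2}$ falls under Theorem \ref{thm:Coulomb}(ii).

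For $V=\alpha\langle r\rangle^{-L}$ with $\alpha>0$ and $L<1$, we have $\nabla W_0(B)=c|B|^{-1-L}B$ with $c>0$. The image of $B\mapsto B+\nabla W_0(B)$ omits a ball. So Theorem \ref{thm:wake}(iii) exhibits a shadow whose width is of order $x^{1/(1+L)}$.
\end{example}

\section{Outline of proof}

\subsection{The steps}

Step one constructs $U_-$, and also a family of WKB waves $U_+(z,\eta)$ integrated from $+\infty$. These travel in the directions
\[
 \omega(\eta)=(\sqrt{1-|\eta|^2},\eta)
\]
and have no forward singularity. Step two finds a function $\sigma$ such that the superposition
\begin{equation}\label{eq:I}
 I[\sigma](z)=\frac1{(2\pi)^n}\int U_+(z,\eta)\chi(\eta)\hat\sigma(\eta)\dd\eta,
 \qquad\hat\sigma(\eta)=\int e^{-ib\cdot\eta}\sigma(b)\dd b,
\end{equation}
continues $U_-$ into the forward cone. Here $\chi$ is a cutoff near $\eta=0$. Step three removes the remaining Schwartz error. These three steps work for all $L>0$.

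Step four expands \eqref{eq:I} on $X$ when $L\geq1$. It needs no inversion of a model operator at $\mathrm{ff}$, which is where logarithms accumulate in \cite{LOSZ}. In \S\ref{sec:slow} we analyze the same integral for $L<1$.

\subsection{Cited results}

We use the limiting absorption principle in its microlocal form.

\begin{proposition}\label{prop:LAP}
Let $L>0$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $v\in\Sch'$, $Pv=0$ and $\WF(v)\cap\Rad_-=\varnothing$, then $v=0$.
\item If $s<-1/2$, $F\in\langle r\rangle^{-s-1}L^2$ and $\WF(F)\subset\Rad_+$, then $Pv=F$ has a solution $v\in\langle r\rangle^{-s}L^2$ with $\WF(v)\subset\Rad_+$.
\end{enumerate}
\end{proposition}

This is the standard consequence of Melrose's radial point estimates \cite{Me94}; see \cite[\S5.4]{Va18} for symbolic coefficients and \cite[Lectures 11--13]{HJS} for an exposition. It uses the absence of positive eigenvalues, for which see \cite{IU}.

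We also use an elementary property of $\WF$. Suppose that $|\partial^\alpha F|\leq C_\alpha r^{M-\delta|\alpha|}$ for some $M$ and some $\delta>0$. Then, at infinity,
\begin{equation}\label{eq:WF}
 \WF(e^{iz\cdot\omega}F)\subset\{\xi=\omega\},\qquad\WF(e^{ir}F)\subset\Rad_+.
\end{equation}
Conormal functions on $X$ satisfy this hypothesis with $\delta=1/2$. The sets $\{\xi=e\}$ and $\Rad_+$ meet only over the forward point. Hence, away from that point, a sum $e^{ix}F_1+e^{ir}F_2$ of such terms decays rapidly only if both terms do. We refer to this as \emph{separation}.

Finally, we use stationary phase with parameters \cite[\S7.7]{HoI}. Consider an integral $\int e^{i\Phi/h}F$ in $N$ variables, with compact support and one nondegenerate critical point, with critical value $\Phi_{\mathrm c}$. It equals $e^{i\Phi_{\mathrm c}/h}h^{N/2}$ times a smooth function of $h\geq0$ and the parameters. The coefficient of $h^j$ involves at most $2j$ derivatives of $F$ at the critical point. Each estimate involves finitely many derivatives of $F$, and is uniform over $C^\infty$-small perturbations of $\Phi$.

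\section{Step one: incoming and outgoing WKB waves}\label{sec:one}

Fix $C\geq2$. For a unit vector $\omega$ and a complex function $\psi$,
\begin{equation}\label{eq:Riccati}
\begin{gathered}
 e^{-i(z\cdot\omega+\psi)}Pe^{i(z\cdot\omega+\psi)}=2\omega\cdot\nabla\psi+\mathcal N(\psi),\\
 \mathcal N(\psi)=\nabla\psi\cdot\nabla\psi+q(z,\omega+\nabla\psi)-i\operatorname{div}\big(\nabla\psi+G(\omega+\nabla\psi)+A\big).
\end{gathered}
\end{equation}
Let $\Sigma=\{kL+j:k,j\in\N,\ k\geq1\}$. In the next proposition, $\omega=\omega(\eta)$ for the sign $+$, and $\omega=e$ for the sign $-$.

\begin{proposition}\label{prop:WKB}
There are symbols $\psi_+(z,\eta)$ on $\{x\geq0\}$, for $|\eta|\leq1/4$, and $\psi_-(z)$ on $\{x\leq Cy\}$, such that $U_\pm=e^{i(z\cdot\omega+\psi_\pm)}$ satisfy $PU_\pm\in S^{-\infty}$ and
\[
 \psi_\pm\sim c_\pm\log r+\sum_{\lambda\in\Sigma}\psi_{\pm,\lambda}.
\]
Here $\psi_{\pm,\lambda}$ is homogeneous of degree $1-\lambda$, and $c_\pm$ is independent of $z$. If $1\notin\Sigma$, then $c_\pm=0$. If $1\in\Sigma$, then $\psi_{\pm,1}$ vanishes on the ray through $\pm\omega$. These conditions determine the series. Moreover:
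\begin{enumerate}[label=\textup{(\alph*)}]
\item $\operatorname{Im}\psi_\pm\in S^{-L}$.
\item If $L>1$, then $\psi_\pm\in r^{1-L}\A^\Lambda$. If $L=1$, then $c_+=-\gamma(\omega)$, $c_-=\gamma_-$, and $\psi_\pm-c_\pm\log r$ is smooth up to the sphere at infinity.
\item The leading part of $\psi_-(0,b)-\psi_+((0,b),0)$ is $W_0(b)$. When $L=1$, this means the sum of the logarithmic term and the term of degree zero.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F$ be homogeneous of degree $-\lambda<0$. If $\lambda=1$, suppose first that $F(\pm\omega)=0$. Then
\[
 \psi(z)=\mp\int_0^\infty\big(F(z\pm t\omega)-\mathbf 1_{\lambda<1}F(\pm t\omega)\big)\dd t
\]
is homogeneous of degree $1-\lambda$ and solves $\omega\cdot\nabla\psi=F$. Indeed, the half-line of integration stays in the cone and avoids the origin. The identity $F(z\pm t\omega)=t^{-\lambda}F(\pm\omega+z/t)$ shows that the integral converges with all derivatives in $z$ and $\eta$. If $\lambda=1$, the integral vanishes on the ray through $\pm\omega$. For general $F$ of degree $-1$, first subtract $c\,\omega\cdot\nabla\log r$, where $c=\pm F(\pm\omega)$.

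For uniqueness, let $\psi$ be homogeneous of degree $m<1$, with $\omega\cdot\nabla\psi=0$. Then $\psi(z)=t^m\psi(\pm\omega)+O(t^{m-1})$ as $t\to\infty$. So $\psi=0$ if $m\neq0$, and $\psi$ is constant if $m=0$.

The gradient of the proposed series has no logarithms and has degrees in $-\Sigma$. The same then holds for $\mathcal N(\psi)$. The term of degree $-\lambda$ in $\mathcal N(\psi)$ involves only the terms of $\psi$ with index less than $\lambda$. Hence $2\omega\cdot\nabla\psi+\mathcal N(\psi)=0$ can be solved recursively, and we take an asymptotic sum.

The divergence in \eqref{eq:Riccati} has order at most $-L-1$. So all terms with $\lambda<L+1$ are real, which gives (a). The first equation of the recursion is $2\omega\cdot\nabla\psi=-q_0(z,\omega)$, which gives (c) and the values of $c_\pm$. Finally, $\Sigma-1\subset L-1+\Lambda$ when $L\geq1$, which completes (b).
\end{proof}

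Let $E=\{0\leq x\leq Cy\}$. In this cone, a WKB wave is determined by its values on $x=0$.

\begin{lemma}\label{lem:unique}
Let $\psi,\psi'$ be symbols on $E$ with gradients in $S^{-\delta}$, where $0<\delta\leq\min\{L,1\}$. Suppose that both solve $2\partial_x\psi+\mathcal N(\psi)\in S^{-\infty}$, with $\omega=e$, and that $\psi-\psi'\in S^{-\infty}$ on $x=0$. Then $\psi-\psi'\in S^{-\infty}(E)$.
\end{lemma}

\begin{proof}
If $\psi-\psi'\in S^m$, then $\mathcal N(\psi)-\mathcal N(\psi')\in S^{m-1-\delta}$, and so $\partial_x(\psi-\psi')\in S^{m-1-\delta}$. Since $r$ is comparable to $y$ on $E$, integration from $x=0$ gives $\psi-\psi'\in S^{m-\delta}$. Now iterate.
\end{proof}

\section{Step two: the screen (matching at $x=0$)}\label{sec:two}

In \eqref{eq:I}, take $\chi$ equal to $1$ near $0$ and supported in $|\eta|\leq1/(4C)$. For bounded $\sigma$, the distribution $\chi\hat\sigma$ has compact support. Hence
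\begin{equation}\label{eq:PI}
 PI[\sigma]\in S^{-\infty}\quad\text{on }\{x\geq0\}.
\end{equation}
When $L=1$, put $\bg=\nabla_\eta\gamma(\omega(\eta))|_{\eta=0}$.

\begin{proposition}\label{prop:screen}
There is a bounded $\sigma\in C^\infty(\R^n)$ such that $I[\sigma]-U_-\in S^{-\infty}(E)$. It has the following form as $|b|\to\infty$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L>1$, then $\sigma-1\in|b|^{1-L}\A^\Lambda$, with leading term $iW_0$.
\item If $L=1$, then $\sigma\sim\sum_{0\leq k\leq j}(\log|b|)^k\sigma_{j,k}(b)$, where $\sigma_{j,k}$ is homogeneous of degree $i\Gamma-j$ and
\begin{equation}\label{eq:top}
 \sigma_{j,j}=\frac1{j!}(\bg\cdot\nabla)^je^{iW_0}.
\end{equation}
If $\gamma$ is constant, only $k=0$ occurs.
\item If $L<1$, then $\sigma=e^{iW}s$, where $s\in1+S^{-L}$, $W$ is real, and $W-W_0\in S^{1-L-\varepsilon}$ for some $\varepsilon>0$.
\end{enumerate}
\end{proposition}

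\begin{proof}
Write $I[\sigma]=(2\pi)^{-n}\iint e^{-ib\cdot\eta}U_+\chi\sigma\dd\eta\dd b$. For $z\in E$ and $\eta\in\operatorname{supp}\chi$,
\[
 |\nabla_\eta(z\cdot\omega)-\by|\leq0.26\,y,
\]
and the $\eta$-derivatives of $\psi_+$ are $o(r)$. Integration by parts in $\eta$ shows that the region $|b-\by|\geq y/3$ contributes an element of $S^{-\infty}$. We may therefore cut off smoothly to $|b-\by|\leq y/2$.

Rescale $(z,b)=\lambda(Z,B)$, with $|Z|$ near $1$. The phase $\lambda(Z\cdot\omega(\eta)-B\cdot\eta)$ has exactly one critical point, at $\eta=0$, $b=\by$. The critical value is $x$. After division by $\lambda$, the Hessian has determinant $\pm1$ and signature zero.

\emph{The case $L\geq1$.} Here $e^{i\psi_+}\in S^{0+}$, and we treat it as part of the amplitude. For $\sigma\in S^0$, stationary phase gives
\begin{equation}\label{eq:Ilead}
 I[\sigma]=U_+(z,0)\big(\sigma(\by)+S^{-1+}\big)\quad\text{on }E.
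\end{equation}
On $x=0$ the phase is $(\by-b)\cdot\eta$, so the full expansion is the usual one for a pseudodifferential operator:
\[
 I[\sigma]\sim U_+(z,0)\Big(\sigma+\sum_{\alpha\neq0}c_\alpha D^\alpha\sigma\Big)(\by),\qquad
 c_\alpha=\frac1{\alpha!}\,e^{-i\psi_+}\partial_\eta^\alpha e^{i\psi_+}\Big|_{x=0,\ \eta=0}.
\]
Thus we must solve
\begin{equation}\label{eq:sigma}
 \sigma+\sum_{\alpha\neq0}c_\alpha D^\alpha\sigma\sim e^{i(\psi_--\psi_+)}\big|_{x=0,\ \eta=0}.
\end{equation}
The operator $c_\alpha D^\alpha$ lowers the degree by at least $|\alpha|$. So \eqref{eq:sigma} has a formal solution, and we let $\sigma$ be an asymptotic sum of it.

If $L>1$, then $c_\alpha\in\A^\Lambda$ and the right-hand side of \eqref{eq:sigma} has the form in (a). Hence so does $\sigma$.

If $L=1$, the right-hand side is a classical symbol of order $i\Gamma$ with leading term $e^{iW_0}$. Also, $c_\alpha$ is a polynomial in $\log|b|$ of degree at most $|\alpha|$, whose coefficients are classical of order zero. Its term of degree $|\alpha|$ is $(-i\bg\log|b|)^\alpha/\alpha!$, and it has no logarithms if $\gamma$ is constant. This gives the form of the series in (b). The terms with $k=j\geq1$ satisfy
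\[
 \sum_{l=0}^j\frac1{l!}(-\bg\cdot\nabla)^l\sigma_{j-l,j-l}=0,
\]
and the solution of this recursion is \eqref{eq:top}.

\emph{The case $L<1$.} Put $\varphi_\pm=\operatorname{Re}\psi_\pm$. For real $W\in S^{1-L}$, we include $\varphi_+(z,\eta)+W(b)$ in the phase. After division by $\lambda$, this perturbs the phase by $O(\lambda^{-L})$ in $C^\infty$. So there is still exactly one critical point, and its $b$-component satisfies $b_W-\by\in S^{1-L}$. Write the critical value as $x+\varphi_W(z)$. Since $e^{-\operatorname{Im}\psi_+}\in1+S^{-L}$, stationary phase gives
\begin{equation}\label{eq:IW}
 I[e^{iW}s]=e^{i(x+\varphi_W)}\big(s(\by)+S^{m-L}\big)\quad\text{on }E,\qquad s\in S^m.
\end{equation}

For $W=0$ we have $\varphi_W=\varphi_+(z,0)$. For real $W'\in S^m$ with $m\leq1-L$, differentiation of the critical value gives
\[
 \varphi_{W+W'}-\varphi_W=\int_0^1W'(b_{W+tW'})\dd t=W'(\by)+S^{m-L}.
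\]
Start from $W=0$, and repeatedly add the error $(\varphi_--\varphi_W)|_{x=0}$ to $W$. Each repetition lowers the order of the error by $L$. After finitely many repetitions the error lies in $S^{-L}$. By Proposition \ref{prop:WKB}(c), the resulting $W$ has the form in (c).

Now $e^{i(\psi_--\varphi_W)}\in1+S^{-L}$ on $x=0$. Successive approximation in \eqref{eq:IW}, followed by asymptotic summation, gives $s\in1+S^{-L}$ with $I[e^{iW}s]-U_-\in S^{-\infty}$ on $x=0$.

\emph{Conclusion.} In both cases, \eqref{eq:Ilead} or \eqref{eq:IW} shows that $I[\sigma]=e^{i(x+\psi')}$ on $E$ for large $r$. Here $\psi'$ is a symbol with bounded imaginary part and with gradient of negative order. We can choose it so that $\psi'-\psi_-\in S^{-\infty}$ on $x=0$. By \eqref{eq:PI} and Lemma \ref{lem:unique}, $\psi'-\psi_-\in S^{-\infty}(E)$.
\end{proof}

\section{Step three: the outgoing remainder}\label{sec:three}

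\subsection{Existence and uniqueness}

Let $\chi_+(\hat z)$ be smooth, equal to $1$ on $\{x\geq2y\}$ and to $0$ on $\{x\leq y\}$. Let $u_0$ be a smooth function equal to $(1-\chi_+)U_-+\chi_+I[\sigma]$ for large $r$. By \eqref{eq:PI} and Proposition \ref{prop:screen}, $Pu_0\in\Sch$. Proposition \ref{prop:LAP}(ii) provides $v$ with $Pv=-Pu_0$ and $\WF(v)\subset\Rad_+$. Put $u=u_0+v$, so that, for large $r$,
\begin{equation}\label{eq:rep}
 u=(1-\chi_+)U_-+\chi_+I[\sigma]+v.
\end{equation}

Property \eqref{eq:WF} applies uniformly to $U_+$ and its $\eta$-derivatives. Hence the frequencies in $\WF(\chi_+I[\sigma])$ are among the $\omega(\eta)$ with $|\eta|\leq1/8$. These satisfy $\omega\cdot\hat z>0$ on $\operatorname{supp}\chi_+$, so they avoid $\Rad_-$. Also, $\{\xi=e\}$ meets $\Rad_-$ only over the backward point. So $u$ is a perturbed plane wave, and it is unique by Proposition \ref{prop:LAP}(i). In particular, $u$ does not depend on $C$. Since $u_0-U_-\in S^{-\infty}$ on $\{x\leq Cy\}$, it follows that
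\begin{equation}\label{eq:away}
 \WF(u-U_-)\subset\Rad_+\quad\text{over every direction other than }e.
\end{equation}

Now consider the solution \eqref{eq:LOSZ} of \cite{LOSZ}. By separation, its first term solves the equation modulo $S^{-\infty}$ away from the forward direction. By the uniqueness of the series in Proposition \ref{prop:WKB}, that term agrees there with $U_-$ modulo $S^{-\infty}$. By \eqref{eq:WF}, their solution satisfies our definition, so it equals $u$.

\subsection{Structure of the remainder}

The next lemma is of a well-known type; compare \cite{Me94,Va98}, and \cite{HMV} for the method of commuting vector fields. We prove it in the generality needed here. For $L\geq1$, put
\[
 (\mathcal B,\F)=\begin{cases}(\Lambda,\Lambda)&\text{if $\gamma$ is constant (in particular, if $L>1$)},\\(\E_2,\E_1)&\text{otherwise}.\end{cases}
\]

\begin{lemma}\label{lem:v}
Suppose that $Pv\in\Sch$ and $\WF(v)\subset\Rad_+$.
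\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L<1$, then $\int_{y\leq x}|v(x,\by)|^2\dd\by=O(x^{1-L+\varepsilon})$ for every $\varepsilon>0$.
\item If $L\geq1$, then $v\in e^{ir}r^{-n/2-i\gamma(\hat z)}\A^{\mathcal B}(\Rbar)$ for large $r$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $v=0$ for $r<1$. Let $\mathcal H^s$ be the space of distributions that have wavefront set in $\Rad_+$ and lie in $\langle r\rangle^{-s+\varepsilon}L^2$ for all $\varepsilon>0$. Let $\mathcal D$ be the algebra of differential operators with coefficients in $S^0$. It preserves $\mathcal H^s$, because the frequencies in $\Rad_+$ are bounded. By Proposition \ref{prop:LAP}, if $s\leq-1/2$, $\WF(v')\subset\Rad_+$ and $Pv'\in\mathcal H^{s+1}$, then $v'\in\mathcal H^s$.

Let $\Omega^\alpha$ denote a product of $|\alpha|$ rotation vector fields. Rotations commute with $\triangle$, and their iterated commutators with $Q$ lie in $\langle r\rangle^{-L}\mathcal D$. Put $\nu=\max\{1-L,0\}$. Induction on $|\alpha|$ gives
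\begin{equation}\label{eq:rot}
 \Omega^\alpha v\in\mathcal H^{-1/2-\nu|\alpha|}.
\end{equation}
In polar coordinates,
\begin{equation}\label{eq:polar}
 (D_r+1)(D_r-1)v=Pv-Qv+\frac nr\partial_rv-\frac1{r^2}\triangle_{\Sph^n}v.
\end{equation}
The right-hand side lies in $\mathcal H^{1/2-\nu}$, and $D_r+1$ is elliptic on $\Rad_+$. So $(D_r-1)v\in\mathcal H^{1/2-\nu}$.

(a) Put $F=e^{-ir}v$, and take $L^2$ norms over the cylinder $[x,2x]\times\{y\leq x\}$. We have shown that $\|F\|=O(x^{1/2+\varepsilon})$ and $\|\nabla F\|=O(x^{1/2-L+\varepsilon})$. The integral in (a) is at most $x^{-1}\|F\|^2+2\|F\|\,\|\nabla F\|$.

(b) Here $\nu=0$. Put $T=r(D_r-1)$. Then $T$ commutes with rotations, and $[T,\mathcal D]\subset\mathcal D$. By \eqref{eq:polar},
\[
 (D_r+1)Tv\in\Sch+\sum_{|\alpha|\leq2}\mathcal D\,\Omega^\alpha v.
\]
Apply $T^k\Omega^\beta$ and use the ellipticity of $D_r+1$. Induction on $k$, starting from \eqref{eq:rot}, shows that $T^k\Omega^\beta v\in\mathcal H^{-1/2}$ for all $k$ and $\beta$. Since $e^{-ir}Te^{ir}=rD_r$, Sobolev embedding in $(\log r,\hat z)$ gives $e^{-ir}v\in S^{-n/2+}$.

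Write $v=e^{ir}r^{-n/2-i\gamma(\hat z)}w$, so that $w\in S^{0+}$. We have
\[
 e^{-ir}Pe^{ir}=-2i\Big(\partial_r+\frac n{2r}\Big)+q(z,\hat z)+r^{-2}\mathcal L,
\]
where $\mathcal L$ has order two in $r\partial_r$ and the rotations, with coefficients in $\A^\Lambda(\Rbar)$. Its second-order part is that of $r^2\triangle$, up to decaying terms. Therefore, modulo $S^{-\infty}$,
\begin{equation}\label{eq:transport}
 2i\,r\partial_rw=\big(rq(z,\hat z)-2\gamma\big)w+\frac1r\big(\mathcal L_0+(\log r)\mathcal L_1+(\log r)^2\mathcal L_2\big)w,
\end{equation}
with $\mathcal L_k$ of the same type as $\mathcal L$. If $\gamma$ is constant, then $\mathcal L_1=\mathcal L_2=0$. In general, $\mathcal L_2$ is multiplication by $|\mathrm d\gamma|^2+O(1/r)$.

Every coefficient on the right-hand side of \eqref{eq:transport} lies in $S^{-\delta}$ for some $\delta>0$. So $w$ has a smooth limit at infinity, and differs from that limit by a symbol of negative order. Insert the part of the expansion already known into \eqref{eq:transport} and integrate from $r=\infty$. Each repetition improves the remainder by $\delta$. Only strictly decaying terms are integrated, so integration does not raise the power of $\log r$. Hence $w\in\A^{\mathcal B}(\Rbar)$.
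\end{proof}

\section{Step four: the superposition on the parabolic blowup}\label{sec:four}

In this section $L\geq1$, and we work on $X'$. By Proposition \ref{prop:WKB},
\[
 \chi e^{i\psi_+}=x^{-i\gamma(\omega(\eta))}\,\mathsf c(z,\eta),
\]
where $z\mapsto\mathsf c(z,\cdot)$ lies in $\A^{\Lambda,\Lambda}(X')$, with values in the smooth functions supported in $|\eta|\leq1/8$. Moreover $\mathsf c(z,0)=1$ on $\mathrm{ff}$.

Substitute $\eta=\rho\Xi$ in \eqref{eq:I}, and put $\sigma_\rho(B)=\sigma(B/\rho)$. By \eqref{eq:coords},
\begin{equation}\label{eq:J}
 I[\sigma]=e^{ix}x^{-i\gamma_+}J[\sigma_\rho],\qquad
 J[\tau]=\frac1{(2\pi)^n}\int e^{i\Phi/h-it\beta}\,\mathsf c(z,\rho\Xi)\,\hat\tau(\Xi)\dd\Xi,
\end{equation}
where
\[
 \Phi=p\cdot\Xi-\frac{|\Xi|^2}{1+\sqrt{1-\rho^2|\Xi|^2}},\qquad
 \beta=\frac{\gamma(\omega(\rho\Xi))-\gamma_+}{\rho},\qquad t=\rho\log x.
\]
Both $\Phi$ and $\beta$ are smooth down to $\rho=0$.

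\subsection{Two auxiliary spaces}

Let $\mathscr C_M$ be the Fr\'echet space of those $\tau\in\Sch'(\R^n)$ with
\[
 B^\alpha\partial^{\alpha'}\tau\in\langle B\rangle^MH^{-M}\quad\text{whenever }|\alpha|=|\alpha'|.
\]
This space is preserved by the Fourier transform. By Sobolev embedding, its elements are smooth away from $0$ and are symbols of order $M$ at infinity. A family $\tau_\rho$ is \emph{polyhomogeneous in $\mathscr C$} if it has a polyhomogeneous expansion in $\rho$ which, to any given order, holds in some $\mathscr C_M$ together with all $\rho\partial_\rho$-derivatives.

Next, regard $t$ as an independent variable. Let $\mathcal T$ consist of those $R\in C^\infty(X'\times\R_t)$ with the following two properties. Every derivative of $R$ grows at most polynomially in $t$. The coefficient of $h^j$ in the Taylor series of $R$ at $\mathrm{bf}$ is a polynomial in $t$ of degree at most $2j$.

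\begin{lemma}\label{lem:T}
If $R\in\mathcal T$, then $R|_{t=\rho\log x}\in\A^{\E_2,\E_1}(X')$.
\end{lemma}

\begin{proof}
We have $t=-\rho(\log h+2\log\rho)$. Taylor expansion in $h$ produces terms $h^jt^k$ with $k\leq2j$. Taylor expansion in $(\rho,t)$ produces terms $\rho^j(\log x)^k$ with $k\leq j$. The remainders are bounded by $h^N$ and $\rho^N$, respectively, times a power of $1+\log x$. Since $\rho\partial_\rho t=t-2\rho$ and $h\partial_ht=-\rho$, bounds of this form persist under vector fields tangent to the boundary.
\end{proof}

\subsection{Splitting the integral}

\begin{lemma}\label{lem:split}
Let $\tau\in\mathscr C_M$. Then
\[
 J[\tau]=J_1[\tau(\cdot/h)]+e^{i(r-x)}x^{-i(\gamma(\hat z)-\gamma_+)}h^{n/2}J_2[\tau],
\]
where
\[
 J_1:C^\infty(\{\tfrac14\leq|B|\leq\tfrac32\})\to\A^{\mathcal B,\F}(X'),\qquad J_2:\mathscr C_M\to\A^{\mathcal B,\F}(X')
\]
are continuous linear maps, given by formulas independent of $M$. In the first term, $h$ is evaluated at the same point of $X'$ as the output.
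\end{lemma}

\begin{proof}
It is enough to treat an amplitude $\mathsf c=\mathsf c(\eta)$ independent of $z$, with estimates continuous in $\mathsf c$. Indeed, inserting the expansion of $\mathsf c(z,\cdot)$ and using the product rule then adds $\Lambda$ to both index sets, which leaves them unchanged. We will show that $J_1$ and $J_2$ take values in $\mathcal T$. If $\gamma$ is constant, then $\beta=0$, so the outputs do not depend on $t$ and are smooth on $X'$. Otherwise Lemma \ref{lem:T} applies. All estimates below involve finitely many seminorms of the inputs.

On the support of $\mathsf c(\rho\Xi)$,
\begin{equation}\label{eq:grad}
 \nabla_\Xi\Phi=p-\frac{\Xi}{\sqrt{1-\rho^2|\Xi|^2}},\qquad|\Xi|\leq|\nabla_\Xi\Phi-p|\leq1.01\,|\Xi|.
\end{equation}
The function $\Phi$ has negative definite Hessian. Its critical point is $\Xi_{\mathrm c}=(x/r)p$, which corresponds to $\omega(\eta)=\hat z$. Thus
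\[
 \Theta:=e^{i\Phi/h-it\beta}\big|_{\Xi=\Xi_{\mathrm c}}
\]
equals $e^{i(r-x)}x^{-i(\gamma(\hat z)-\gamma_+)}$ when $t=\rho\log x$. Call an element of $\mathcal T$ \emph{flat} if it vanishes to infinite order at $h=0$. Flat elements lie in $\Theta h^{n/2}\mathcal T$, so they can be assigned to $J_2$.

Take a partition of unity $1=\chi_{\mathrm{in}}+\chi_{\mathrm{mid}}+\chi_{\mathrm{out}}$ in $\Xi$. The three terms are supported in $|\Xi|\leq1/4$, in $1/8\leq|\Xi|\leq4$, and in $|\Xi|\geq2$, respectively.

\emph{The outer part.} Here $\hat\tau$ is a symbol of order $M$, $|\nabla_\Xi\Phi|\geq|\Xi|/2$, and $\partial_\Xi^\alpha\Phi=O(|\Xi|^{2-|\alpha|})$. The $\Xi$-derivatives of $\beta$ of positive order are bounded. After $N$ integrations by parts, the integrand is $O(|\Xi|^M(h\langle t\rangle/|\Xi|)^N)$. A derivative in $(\rho,p,t)$ costs only fixed powers of $|\Xi|$, $1/h$ and $\langle t\rangle$. So this part is flat.

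Where $|p|\leq7/8$, the function $h$ is bounded below. There the other two parts pair $\hat\tau$ with a test function depending smoothly on $(\rho,p,t)$, with polynomial bounds in $t$. Using a partition of unity in $p$, we may therefore assume from now on that $|p|\geq3/4$. Then $1/2\leq|\Xi_{\mathrm c}|\leq1$.

\emph{The middle part.} Here $\hat\tau$ is smooth. Apply stationary phase with the amplitude
\[
 e^{-it(\beta(\Xi)-\beta(\Xi_{\mathrm c}))}\chi_{\mathrm{mid}}\,\mathsf c(\rho\Xi)\,\hat\tau.
\]
At $\Xi_{\mathrm c}$, its derivatives of order at most $2j$ are polynomials in $t$ of degree at most $2j$. So this part lies in $\Theta h^{n/2}\mathcal T$.

\emph{The inner part.} This equals $\int K(B)\tau(B/h)\dd B$, where
\[
 K(B)=\frac1{(2\pi h)^n}\int e^{i(\Phi-B\cdot\Xi)/h-it\beta}\chi_{\mathrm{in}}\,\mathsf c(\rho\Xi)\dd\Xi.
\]
Let $\chi_1$ be a smooth function equal to $1$ on $|B|\leq1/3$ and supported in $|B|\leq1/2$. By \eqref{eq:grad}, $|\nabla_\Xi\Phi-B|\geq c\langle B\rangle$ when $|B-p|\geq1/3$ and $|\Xi|\leq1/4$. So $(1-\chi_1(B-p))K(B)$ is flat with values in $\Sch(\R^n_B)$. Dilation by $h$ costs only powers of $h$, so its pairing with $\tau(B/h)$ is flat.

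What remains is $J_1[\tau(\cdot/h)]$, where
\[
 J_1[F]=\int K(B)\chi_1(B-p)F(B)\dd B.
\]
In the $2n$ variables $(B,\Xi)$, the phase $\Phi-B\cdot\Xi$ has exactly one critical point, $(p,0)$, and it is nondegenerate. Both the phase and $\beta$ vanish there. Stationary phase gives $J_1[F]\in\mathcal T$.
\end{proof}

\subsection{Inserting the screen}

If $L>1$, put $\sigma'=\sigma-1$ and $\zeta_0=L-1$. If $L=1$, put $\sigma'=\sigma$ and $\zeta_0=-i\Gamma$. In either case $\sigma'\in|b|^{-\zeta_0}\A^{\F}$, by Proposition \ref{prop:screen}.

\begin{lemma}\label{lem:subtract}
There are $s_0,s_1\in\Sch(\R^n)$ such that
\[
 \tau_\rho=(\sigma'-s_0)(\cdot/\rho)-(\log\rho)\,s_1(\cdot/\rho)
\]
is polyhomogeneous in $\mathscr C$ with index set $\zeta_0+\F$. The moments of $s_1$ of order less than $L-d$ vanish. One can take $s_1=0$ unless $\gamma$ is constant and $\zeta_0+\Lambda$ contains an integer.
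\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:dilate} to $\sigma'$. We must deal with the additional terms $\rho^{n+|\alpha|}\pi_\alpha(\log\rho)\delta_\alpha$. For a Schwartz function $s$,
\[
 s(\cdot/\rho)\sim\sum_\alpha\rho^{n+|\alpha|}\Big(\int b^\alpha s\dd b\Big)\delta_\alpha.
\]
By Borel's lemma applied to $\hat s$, the moments of $s$ can be prescribed arbitrarily. Give $s_0$ the moments $\pi_\alpha(0)$.

If $\gamma$ is constant, then $\sigma'$ has no logarithms, so each $\pi_\alpha$ has degree at most one. Give $s_1$ the moments $\pi_\alpha'(0)$. These vanish unless $n+|\alpha|\in\zeta_0+\Lambda$.

If $\gamma$ is not constant, take $s_1=0$. If $\Gamma\neq0$, then every $\pi_\alpha$ is constant. If $\Gamma=0$, we need $\deg\pi_\alpha\leq j$ for $j=n+|\alpha|$. By \eqref{eq:pi} and \eqref{eq:top}, this follows from
\[
 \int_{\Sph^{n-1}}b^\alpha(\bg\cdot\nabla)^je^{iW_0}=0.
\]
To prove this identity, recall that $\int_{\Sph^{n-1}}\partial_iF=0$ whenever $F$ is homogeneous of degree $1-n$, by the divergence theorem on an annulus. So all $j$ derivatives can be moved onto $b^\alpha$, and $j>|\alpha|$.
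\end{proof}

\begin{proposition}\label{prop:four}
On $X'$,
\[
 I[\sigma']=e^{ix}x^{-i\gamma_+}(h\rho)^{\zeta_0}A_1+e^{ir}x^{-i\gamma(\hat z)}h^{n/2}\rho^{\zeta_0}A_2+I[s_0]+(\log\rho)I[s_1],
\]
where $A_1,A_2\in\A^{\mathcal B,\F}(X')$.
\end{proposition}

\begin{proof}
By \eqref{eq:J}, it suffices to analyze $J[\tau_\rho]$. We use Lemma \ref{lem:split}.

On the annulus $1/4\leq|B|\leq3/2$, we have $\tau_\rho(B/h)=\sigma'(B/(h\rho))+O((h\rho)^\infty)$. This lies in $(h\rho)^{\zeta_0}\A^{\F,\F}(X')$, with values in the smooth functions of $B$. By the continuity of $J_1$ and the product rule, the first term of Lemma \ref{lem:split} lies in $(h\rho)^{\zeta_0}\A^{\mathcal B+\F,\F+\F}$. Finally, $\mathcal B+\F=\mathcal B$ and $\F+\F=\F$.

For the second term, write $\tau_\rho$ as a finite part of its expansion plus $\rho^N\tau'_\rho$, where all $(\rho\partial_\rho)^k\tau_\rho'$ are bounded in some $\mathscr C_M$. The finite part contributes an element of $\rho^{\zeta_0}\A^{\mathcal B,\F}$ to $J_2$. By the continuity of $J_2$, the remainder contributes a function that has index set $\mathcal B$ at $\mathrm{bf}$ and is conormal of order $N$ at $\mathrm{ff}$. Since $N$ is arbitrary, $J_2[\tau_\rho]\in\rho^{\zeta_0}\A^{\mathcal B,\F}$.
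\end{proof}

\section{Finishing the main proof}

\subsection{The expansions}

Let $s\in\Sch$. Ordinary stationary phase in \eqref{eq:I}, at $\omega(\eta)=\hat z$, gives
\begin{equation}\label{eq:Is}
 \chi_+I[s]=e^{ir}r^{-n/2-i\gamma(\hat z)}w[s],\qquad w[s]\in\A^{\mathcal B}(\Rbar).
\end{equation}
Indeed, the $j$th term carries a factor $r^{-j}$ and at most $2j$ derivatives of the amplitude, and each derivative of $r^{-i\gamma(\omega(\eta))}$ produces at most one logarithm.

Suppose that $\gamma$ is constant and that $\hat s$ vanishes to order $m$ at $0$. Then the $j$th term is $O(r^{-j}\theta^{\max\{m-2j,0\}})=O(\rho^m)$. Hence $w[s_1]=O(\rho^{L-d})$.

Now insert Proposition \ref{prop:four} into \eqref{eq:rep}. Put $w_1=w[s_1]$. Let $w_0$ be the sum of $w[s_0]$ and the amplitude of $v$ given by Lemma \ref{lem:v}(b). On $X'$, the function $r/x$ is smooth and positive, and
\[
 (h\rho)^{\zeta_0}=x^{-\zeta_0}\rho^{-\zeta_0},\qquad h^{n/2}\rho^{\zeta_0}=x^{-n/2}\rho^{\zeta_0-n}.
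\]
So the $A_2$ term gives $w_{\mathrm s}$. The plane wave part consists of $(1-\chi_+)U_-$, the $A_1$ term, and, if $L>1$, the term $\chi_+I[1]$. Here $I[1]=U_+(z,0)\in e^{ix}(1+r^{1-L}\A^\Lambda)$. This proves the expansions in Theorem \ref{thm:short} and Theorem \ref{thm:Coulomb}(i). If $L$ is irrational, then $L-1+\Lambda$ contains no integer, so $w_1=0$.

For general $P$ with $L=1$, we have so far $a\in\rho^{i\Gamma}\A^{\E_2,\E_1}(X)$. By \eqref{eq:away} and separation, $r^{i\gamma_-}a-e^{i\psi_-}$ decays rapidly away from the forward direction. By Proposition \ref{prop:WKB}(a),(b), the coefficients of all logarithmic terms of $a$ at $\mathrm{bf}$ therefore vanish, and $|a|=1$ on $\mathrm{bf}$. This proves the expansion in Theorem \ref{thm:Coulomb}.

\subsection{The parabolic profiles}

Let $1\leq L<d$, so that $\operatorname{Re}\zeta_0<n$. Let $\tau_0$ be the leading term of $\sigma'$. It is $iW_0$ if $L>1$, and $e^{iW_0}$ if $L=1$. By dominated convergence, $\rho^{-\zeta_0}\sigma'_\rho\to\tau_0$ in $\Sch'$. So $\rho^{\zeta_0}\tau_0$ is the leading term of the expansion in $\mathscr C$.

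At an interior point of $\mathrm{ff}$ we have $\rho=t=0$ and $\mathsf c=1$. By homogeneity,
\[
 J[\tau_0]\big|_{\mathrm{ff}}=\big(e^{-i\triangle/(2h)}\tau_0\big)(p/h)=h^{\zeta_0/2}\big(e^{-i\triangle/2}\tau_0\big)(p/\sqrt h).
\]
Also, $p/\sqrt h=\hat\by$ and $\rho\sqrt h=x^{-1/2}$. The remainder $v$ is $O(x^{-n/2})$. If $L>1$, then $I[1]=e^{ix}(1+O(x^{1-L}))$. If $L=1$, the next term at $\mathrm{ff}$ is $O(\rho|\log\rho|)$. This proves Theorem \ref{thm:wake}(i),(ii).

\subsection{Sharpness of the index sets}

Let $f$ be the leading coefficient of $w$ at $\mathrm{bf}$, that is, the scattering amplitude. By separation, $f$ is determined by $u$. The leading term of stationary phase at $\omega(\eta)=\hat z$ gives, for small $\theta>0$,
\begin{equation}\label{eq:f}
 f(\hat z)=(2\pi)^{-n/2}e^{-i\pi n/4}\cos\theta\;\hat\sigma(\by/r)\mod C^\infty(\Sph^n).
\end{equation}
Since $\hat\sigma(\rho\Xi)=\rho^{-n}\widehat{\sigma_\rho}(\Xi)$, the expansion of $f$ at $\theta=0$ can be read off from Lemma \ref{lem:dilate}.

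The index set \eqref{eq:Fopt} is generated by $(\max\{0,L-d\},1)$ and $(\min\{0,L-d\},0)$. It suffices to exhibit each of these in $f$, for some admissible potential.
\begin{itemize}
\item Let $j=\max\{0,L-d\}$ and $V=y_1^j\langle r\rangle^{-d-2j}$. Apply Proposition \ref{prop:screen} with the decay rate $d+j\geq L$. The leading term of $\sigma-1$ is a nonzero multiple of $b_1^j|b|^{-n-2j}$. Its integral against $b_1^j$ over $\Sph^{n-1}$ is nonzero. By \eqref{eq:pi}, $f$ contains $\theta^j\log\theta$. If $L=d$, this also forces the second index.
\item If $L<d$, take $V=\langle r\rangle^{-L}$. Then $\hat W_0$ is a nonzero multiple of $|\eta|^{L-d}$.
\item If $L>d$, take $V=\varepsilon V_1$, with $V_1\in C_{\mathrm c}^\infty$ and $\int V_1\neq0$. The Born series gives $f(e)\neq0$ for small $\varepsilon\neq0$.
\end{itemize}
This completes the proof of Theorem \ref{thm:short}.

Now suppose that $L=1$, $\bg\neq0$ and $\Gamma\neq0$. Away from $B=0$, the coefficient of $\rho^{j-i\Gamma}(\log\rho)^j$ in $\sigma_\rho$ is $(-1)^j\sigma_{j,j}$. On the ray through $\bg$, this is a nonzero multiple of $|B|^{i\Gamma-j}$, by \eqref{eq:top}. So the coefficient is not a polynomial, and its Fourier transform is not supported at the origin. By \eqref{eq:f}, $f$ contains $\theta^{j-n-i\Gamma}(\log\theta)^j$.

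By separation, $w$ satisfies \eqref{eq:transport} away from the forward direction. Let $f_j$ be the coefficient of $r^{-j}(\log r)^{2j}$ in $w$. Then $-2ijf_j=|\mathrm d\gamma|^2f_{j-1}$, so
\[
 f_j=\frac1{j!}\Big(\frac i2|\mathrm d\gamma|^2\Big)^jf.
\]
This does not vanish identically near $e$, which completes the proof of Theorem \ref{thm:Coulomb}.

\begin{example}[Inverse-square potential]
As a check, let $d=3$ and $V=\alpha/r^2$ for large $r$. Reflection in $x$ gives $\psi_+=-\overline{\psi_-}$ at $x=0$, $\eta=0$, and the term $\psi_{-,3}$ is purely imaginary. So \eqref{eq:sigma} and \eqref{eq:f} give
\[
 \sigma=1-\frac{i\pi\alpha}{2|b|}-\frac{\pi^2\alpha^2}{8|b|^2}+O(|b|^{-3}),\qquad
 f=-\frac{\pi\alpha}{2\theta}-\frac{i\pi^2\alpha^2}8\log\theta+O(1).
\]
This agrees with the partial wave computation in \cite[\S1.2]{LOSZ}.
\end{example}

\section{The wake below the Coulomb threshold}\label{sec:slow}

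In this section $0<L<1$. Put $\ell=x^{1/(1+L)}$ and $\by=\ell Y$, with $Y$ in a fixed ball. Since $(1-L)(1+L)<1$,
\begin{equation}\label{eq:scales}
 x^{1-L+\varepsilon}=o(\ell)\quad\text{for small }\varepsilon>0.
\end{equation}

\subsection{Proof of Theorem \ref{thm:wake}(iii)}

We may assume that $F\geq0$. For large $x$, \eqref{eq:rep} reads $u=I[\sigma]+v$. By Lemma \ref{lem:v}(a) and \eqref{eq:scales}, $v\to0$ in $L^2(\mathrm dY)$.

Fix a radially nonincreasing $\vartheta\in C_{\mathrm c}^\infty(\R^n)$, equal to $1$ on $|B|\leq1$ and supported in $|B|\leq2$. For small $\kappa>0$, split the screen as
\[
 \sigma=\vartheta\Big(\frac b{\kappa\ell}\Big)\sigma+m_\kappa\Big(\frac b\ell\Big)\sigma+\Big(1-\vartheta\Big(\frac{\kappa b}\ell\Big)\Big)\sigma,
 \qquad m_\kappa(B)=\vartheta(\kappa B)-\vartheta(B/\kappa).
\]

\subsubsection*{Small impact parameters}
Fix $x$, and use the variables $(\by/x,\eta)$. The real phase of $U_+$ is $x$ times a function that is bounded in $C^\infty$ and has mixed Hessian $\mathrm{Id}+O(x^{-L})$. The amplitude is bounded in $C^\infty$. By H\"ormander's estimate \cite{Ho73}, an oscillatory integral operator with compactly supported amplitude and nondegenerate mixed Hessian has $L^2$ norm $O(x^{-n/2})$, uniformly in such families. Returning to the variable $\by$ and using Plancherel's theorem, we get
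\[
 \|I[s](x,\cdot)\|_{L^2(\{y\leq x\})}\leq C'\|s\|_{L^2}.
\]
So the first piece contributes $O(\kappa^{n/2})$ in $L^2(\mathrm dY)$, uniformly for large $x$.

\subsubsection*{A single scale}
Let $m\in C_{\mathrm c}^\infty(\R^n\setminus0)$ and $\lambda\geq\ell$, and put $\sigma^\lambda=m(b/\lambda)\sigma$. Choose $C_m$ so that $|\nabla W|\leq\frac12C_m\lambda^{-L}$ on the support of $\sigma^\lambda$. For $|\eta|\geq C_m\lambda^{-L}$, integration by parts in $b$ gives $\widehat{\sigma^\lambda}(\eta)=O(\lambda^n(\lambda|\eta|)^{-N})$ for all $N$. Since $U_+$ is bounded and $L<1$, these frequencies contribute $O(\lambda^{-\infty})$.

In the rest of the integral, substitute $b=\lambda B$ and $\eta=\lambda^{-L}\Xi$, and put $\hbar=\lambda^{L-1}$. Then
\begin{equation}\label{eq:scale}
 I[\sigma^\lambda]=\frac{e^{i(x+\varphi_+(z,0))}}{(2\pi\hbar)^n}\iint e^{i\Psi/\hbar}\,\vartheta(\Xi/C_m)\,m(B)\,(1+o(1))\dd\Xi\dd B+O(\lambda^{-\infty}),
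\end{equation}
with the real phase
\[
 \Psi(Y,\Xi,B)=\Big(\frac\ell\lambda Y-B\Big)\cdot\Xi-\Big(\frac\ell\lambda\Big)^{1+L}\frac{|\Xi|^2}2+W_0(B)+o(1).
\]
Both $o(1)$ terms tend to zero in $C^\infty$, as functions of $(Y,\Xi,B)$, as $x\to\infty$, uniformly in $\lambda\geq\ell$. Here we used Proposition \ref{prop:screen}(c), together with
\[
 \hbar\big(\varphi_+(z,\lambda^{-L}\Xi)-\varphi_+(z,0)\big)=O(x^{1-L}/\lambda)\quad\text{in }C^\infty,
\]
which is $o(1)$ by \eqref{eq:scales}.

\subsubsection*{Large impact parameters}
The third piece is the sum of the $\sigma^\lambda$ with $m=\vartheta(\cdot/2)-\vartheta$ and $\lambda=2^k\ell/\kappa$, $k\in\N$. Here $|B|\geq1$. If $\kappa$ is small and $x$ is large, then $|\nabla_\Xi\Psi|\geq1/2$. So each term is $O(\lambda^{-\infty})$, and the sum is $O(x^{-\infty})$.

\subsubsection*{The main piece}
Take $\lambda=\ell$ and $m=m_\kappa$ in \eqref{eq:scale}. Up to a negligible error, $\int F|I[\sigma^\ell]|^2\dd Y$ is $(2\pi\hbar)^{-2n}$ times an oscillatory integral with the phase
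\[
 \Psi(Y,\Xi,B)-\Psi(Y,\Xi',B').
\]
Fix $B'$, and apply stationary phase in the other $4n$ variables. For the limiting phase, the critical point equations are
\[
 \Xi-\Xi'=0,\qquad Y-B-\Xi=0,\qquad-Y+B'+\Xi'=0,\qquad\nabla W_0(B)-\Xi=0.
\]
Adding the first three gives $B=B'$. So the only solution has $\Xi=\Xi'=\nabla W_0(B')$ and $Y=B'+\nabla W_0(B')$. The same elimination shows that the Hessian has determinant $\pm1$, whatever the matrix $W_0''$ is. Its signature is therefore the same as when $W_0''=0$. That signature is zero, because the form then vanishes on the $2n$-dimensional subspace $\Xi=\Xi'=0$.

For large finite $x$, the critical point persists and is unique. By the implicit function theorem, the equations $\nabla_\Xi\Psi=\nabla_B\Psi=0$ at $B=B'$ have a solution $(Y,\Xi)$. This solution, with $B=B'$ and $\Xi'=\Xi$, is the critical point. So the critical value is exactly zero, and
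\[
 \int F|I[\sigma^\ell]|^2\dd Y\longrightarrow\int F\big(B'+\nabla W_0(B')\big)m_\kappa(B')^2\dd B'.
\]

Combine the pieces by the triangle inequality in $L^2(F\,\mathrm dY)$. Let $x\to\infty$, and then let $\kappa\to0$. Dominated convergence applies, because $F(B+\nabla W_0(B))$ is bounded and vanishes for large $|B|$. This completes the proof. \qed

\subsection{Proof of Corollary \ref{cor:range}}

In Theorems \ref{thm:short} and \ref{thm:Coulomb}, the spherical wave tends to zero uniformly at $\mathrm{bf}$. The modulus of the plane wave is continuous up to $\mathrm{bf}$, including the corner, and equals $1$ there. So $|u|\to1$ uniformly as $r-x\to\infty$. Factors of modulus one do not affect this argument.

Now let $L<1$, and suppose that $|u|\to1$ uniformly as $r-x\to\infty$. On compact subsets of $\{Y\neq0\}$, we have $r-x\sim\ell^2|Y|^2/(2x)\to\infty$. So the limit measure in Theorem \ref{thm:wake}(iii) is Lebesgue measure away from $Y=0$. It has no atom at $0$, because the equation $B+\nabla W_0(B)=0$ has at most one solution on each ray. Rescaling $F$ and using homogeneity, we obtain
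\[
 \int F\big(B+s\nabla W_0(B)\big)\dd B=\int F\dd B\qquad\text{for all }s>0,\ F\in C_{\mathrm c}^\infty(\R^n).
\]
Since $L<1\leq n$, the gradient $\nabla W_0$ is locally integrable, and we may differentiate at $s=0$. This gives $\int\nabla F\cdot\nabla W_0\dd B=0$, so $W_0$ is harmonic on $\R^n$. It is also homogeneous of degree $1-L\in(0,1)$. By Liouville's theorem, $W_0\equiv0$. \qed

\appendix

\section{Dilates of a polyhomogeneous symbol}

The following lemma is a form of the classical moment expansion; see \cite{EK}. Let $\delta_\alpha$ be the distribution $F\mapsto\partial^\alpha F(0)/\alpha!$.

\begin{lemma}\label{lem:dilate}
Let $\sigma\in C^\infty(\R^n)$ be a symbol with
\[
 \sigma\sim\sum_{(\zeta,k)\in\mathcal G}(\log|b|)^k\sigma^{\zeta,k}(b),
\]
where $\mathcal G$ is an index set with $\operatorname{Re}\zeta\geq0$, and $\sigma^{\zeta,k}$ is homogeneous of degree $-\zeta$. Then $\sigma_\rho=\sigma(\cdot/\rho)$ is polyhomogeneous in $\mathscr C$, with
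\[
 \sigma_\rho\sim\sum_{(\zeta,k)\in\mathcal G}\rho^\zeta(\log\rho)^k\tau^{\zeta,k}+\sum_\alpha\rho^{n+|\alpha|}\pi_\alpha(\log\rho)\,\delta_\alpha
\]
for certain distributions $\tau^{\zeta,k}$ and polynomials
\begin{equation}\label{eq:pi}
 \pi_\alpha(t)=\pi_\alpha(0)+\sum_{k:\ (n+|\alpha|,k)\in\mathcal G}\frac{(-t)^{k+1}}{k+1}\int_{\Sph^{n-1}}b^\alpha\sigma^{n+|\alpha|,k}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $N$, and pair $\sigma_\rho$ with $F\in\Sch$. Write $\sigma$ as the sum of its terms with $\operatorname{Re}\zeta<N+n+1$, each restricted to $|b|>1$, and a remainder $\sigma_{\mathrm{rem}}=O(\langle b\rangle^{-N-n-1/2})$. By Taylor's theorem, the remainder contributes
\[
 \rho^n\int\sigma_{\mathrm{rem}}(b)F(\rho b)\dd b=\sum_{|\alpha|<N}\rho^{n+|\alpha|}\delta_\alpha(F)\int b^\alpha\sigma_{\mathrm{rem}}\dd b+O(\rho^{n+N}).
\]
The term with index $(\zeta,k)$ contributes
\[
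 \rho^\zeta\int_{|B|>\rho}\big(\log|B|-\log\rho\big)^k\sigma^{\zeta,k}(B)F(B)\dd B.
\]
Write $F=F_1+\mathbf 1_{|B|<1}\sum_{|\alpha|\leq N}\delta_\alpha(F)B^\alpha$. Since $F_1=O(|B|^{N+1})$ near $0$, its integral can be extended to all of $\R^n$ at a cost of $O(\rho^{n+N})$. The result is $\rho^\zeta$ times a polynomial in $\log\rho$ of degree at most $k$. The monomial $B^\alpha$ contributes
\[
 \rho^{n+|\alpha|}\delta_\alpha(F)\Big(\int_{\Sph^{n-1}}b^\alpha\sigma^{\zeta,k}\Big)\int_1^{1/\rho}s^{n+|\alpha|-\zeta-1}(\log s)^k\dd s.
\]
If $\zeta\neq n+|\alpha|$, this is $\rho^\zeta$ times a polynomial in $\log\rho$ of degree at most $k$, plus a constant multiple of $\rho^{n+|\alpha|}\delta_\alpha(F)$. If $\zeta=n+|\alpha|$, it gives the $k$th term of \eqref{eq:pi}.

All the estimates are controlled by $\sup_{|\alpha|\leq N+1}\|\langle B\rangle^{n+1}\partial^\alpha F\|_\infty$. So the expansion to this order holds in $\langle B\rangle^MH^{-M}$, with $M$ depending only on $N$ and $n$.

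The operators $b^\alpha\partial^{\alpha'}$ with $|\alpha|=|\alpha'|$ commute with dilations and preserve the hypotheses. Also, $\rho\partial_\rho\sigma_\rho=-(b\cdot\nabla\sigma)_\rho$. Hence every such derivative of $\sigma_\rho$ has an expansion in the same space. By the uniqueness of asymptotic expansions, it is the termwise derivative. So the expansion holds in $\mathscr C_M$, with all $\rho\partial_\rho$-derivatives.
\end{proof}

\end{document}
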